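\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dee}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\hy}[1]{\textup{\textbf{(#1)}}}

\title{The Blow-up Dichotomy for Semilinear Heat Equations\\
without Convexity or Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which non-decreasing, locally Lipschitz sources force all
positive solutions of a fractional semilinear heat equation to blow up. This
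removes the convexity and scaling hypotheses from the dichotomy of Laister and
Sier\.z\k{e}ga. For the classical Laplacian we remove monotonicity as well:
for any positive, locally Lipschitz source, a single integral at zero decides
whether all positive solutions are unbounded. The latter statement is shown to
be false for diffusion of order $\alpha<(n+2)/(n+1)$.
\end{abstract}

\section{Introduction}

We consider non-negative solutions of
\begin{equation}\label{pde}
u_t=\Delta_\alpha u+f(u),\qquad u(0)=\phi\in L^\infty(\R^n),
\end{equation}
where $\Delta_\alpha=-(-\Delta)^{\alpha/2}$ and $0<\alpha\le2$. Throughout,
$p=1+\alpha/n$ and the source satisfies
\begin{itemize}
\item[\hy L] $f\colon[0,\infty)\to[0,\infty)$ is locally Lipschitz and $f(0)=0$.
\end{itemize}
A solution is \emph{positive} if $0\le\phi\not\equiv0$. It \emph{grows up} if it
is global and tends to infinity locally uniformly as $t\to\infty$. We say that
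\eqref{pde} has the \emph{blow-up property} if no positive solution is global,
and use the same term for the ODE
\begin{equation}\label{ode}
x'=f(x)-\frac{n}{\alpha t}\,x,\qquad x(t_0)=x_0>0,\quad t_0>0.
\end{equation}
The following conditions will appear:
\begin{itemize}
\item[\hy M] $f$ is non-decreasing;
\item[\hy B] $\int_1^\infty \dee u/f(u)<\infty$;
\item[\hy{B*}] $\sum_{j\ge0}2^j\big/\min_{[2^j,2^{j+1}]}f<\infty$;
\item[\hy D] $\int_{0^+}f(u)\,u^{-2-\alpha/n}\dee u=\infty$.
\end{itemize}
Under \hy M, conditions \hy B and \hy{B*} are equivalent.

Our main result, Theorem~\ref{main}, has two parts. First, for every $\alpha$
and every non-decreasing $f$, each of \eqref{pde} and \eqref{ode} has the
blow-up property \emph{if and only if} \hy B and \hy D hold. Secondly, for
$\alpha=2$ and \emph{every} $f$ that is positive on $(0,\infty)$, all positive
solutions blow up or grow up if and only if \hy D holds. Under \hy{B*} the
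second alternative does not occur. The sufficiency of \hy D is proved for all
$\alpha\in(0,2]$.

For pure powers the critical exponent $p$ goes back to Fujita \cite{Fuj},
Hayakawa \cite{Hay} and Sugitani \cite{Sug}. Condition \hy D is due to
Kobayashi, Sirao and Tanaka \cite{KST}, who treated $\alpha=2$ without
convexity, but under a scaling inequality for $f$ near zero. The closest
result to ours is that of Laister and Sier\.z\k{e}ga \cite{LS}. They introduced
\eqref{ode} and proved that the two blow-up properties are equivalent to \hy D
when $f$ satisfies \hy M and \hy B, is convex, and obeys a further condition
\hy S: $f(\lam\mu)\ge g(\mu)f(\lam)$ for large $\mu$ and small $\lam\mu$, with
$1/g$ integrable at infinity. They asked whether convexity and \hy S are
needed, and recorded the case of general sources as open. The later abstract
blow-up criteria in \cite{LSZ,CFL} also rest on convexity. Monotone non-convex
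sources are treated in \cite{LRSV} for local existence and in \cite{CCHW} for
the logarithmic Laplacian, and global existence criteria without monotonicity
are given in \cite{MP}. The global existence theorems of \cite{LS,CFL} use the
majorant $\sup_{s\le u}f(s)/s$, which can be far too large when $f$ has thin
spikes.

One might expect \hy B and \hy D to be the whole story for all $\alpha$ and all
positive $f$. We show that they are not. If $\alpha<(n+2)/(n+1)$, thin spikes
can produce the blow-up property although \hy D fails. For every $\alpha$, thin
valleys can destroy it although \hy B and \hy D hold.

Section~2 deals with the ODE, and Section~3 with the sufficiency of \hy D for
the PDE. The two counterexamples are in Section~4. In Section~5 we construct
global solutions and deduce the main theorem. Section~6 lists what remains open.

\section{Blow-up of the ODE}

\begin{theorem}\label{thm:ode}
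If $f$ satisfies \hy M, \hy B and \hy D, then \eqref{ode} has the blow-up
property.
\end{theorem}

\begin{proof}
Suppose that $x>0$ is a global solution. The positive function
$y=t^{-1}x^{-\alpha/n}$ satisfies $y'=-(\alpha/n)f(x)/(tx^p)$. Since
$x'\ge-nx/(\alpha t)$,
\[
\frac{\mathrm d}{\mathrm dt}\int_{x(t)}^{x_0}\frac{f(s)}{s^{p+1}}\dee s
\le\frac n\alpha\,\frac{f(x)}{tx^p}=-\Big(\frac n\alpha\Big)^2y'.
\]
The integral is therefore bounded above, and \hy D gives $x\ge\eps$ for some
$\eps>0$. By \hy M and \hy D, $f>0$ on $(0,\infty)$. Moreover
$s/f(s)\le2\int_{s/2}^s\dee\sigma/f(\sigma)\to0$ as $s\to\infty$. Hence
$f(s)/s$ has a positive lower bound on $[\eps,\infty)$, so $x'\ge f(x)/2$ for
large $t$. This contradicts \hy B.
\end{proof}

\section{Blow-up of the PDE}

Write $A=-\Delta_\alpha$ and $S(t)=e^{-tA}$, and let $B_R$ be the ball of
radius $R$ about the origin. The kernel
$K(x,t)=t^{-n/\alpha}K(t^{-1/\alpha}x,1)$ of $S(t)$ is positive and radially
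non-increasing, and $K(\cdot,1)$ has bounded derivatives of all orders.
Constants $c,C>0$ depend only on $n$ and $\alpha$ unless stated otherwise.

Solutions are mild solutions, bounded on compact time intervals. We use the
comparison principle for bounded distributional sub- and supersolutions of
$v_t+Av=N(x,t,v)$, where $N$ is locally Lipschitz in $v$, uniformly in $(x,t)$.
Ordered solutions satisfy $v_2(t)-v_1(t)\ge e^{-Lt}S(t)(v_2(0)-v_1(0))$, with
$L$ a Lipschitz constant. If $N=\one_{\{|x|<R(t)\}}h(v)$ with $h\ge0$, then
radially non-increasing data remain so. These standard facts follow by adding
$Lv$ to both sides and iterating the variation of constants formula.

The first lemma combines the stationary subsolution method of \cite{AW} with
the principle that negative energy leads to propagation (see \cite{MZ}).

\begin{lemma}\label{ignite}
There is $D_0=D_0(n,\alpha)$ with the following property. Let $f>0$ on $(0,b)$,
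where $b\le\infty$, and let $0<\lam<b$. If a global solution satisfies
$u\ge\lam$ on $B_R$ at some time, and $R^\alpha\int_0^\lam f\ge D_0\lam^2$, then
\begin{equation}\label{invade}
\liminf_{t\to\infty}\ \inf_{B_\rho}u(t)\ge b\qquad\text{for every }\rho>0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $b'\in(\lam,b)$. By comparison we may decrease $f$ above $b'$ so that it
has compact support. Put $F(s)=\int_0^{s_+}f$ and minimise
\[
E(v)=\tfrac12\|A^{1/2}v\|_2^2-\int F(v)\dee x
\quad\text{over}\quad\{v\in H^{\alpha/2}(\R^n):0\le v\le\lam\one_{B_R}\}.
\]
A minimiser $\psi$ exists by Rellich's theorem. Testing with a cut-off function
gives $E(\psi)\le C\lam^2R^{n-\alpha}-cR^nF(\lam)<0$ if $D_0$ is large, so
$\psi\ne0$. For $0\le\eta\in C_c^\infty$ and $\eps>0$ the function
$(\psi-\eps\eta)_+$ is admissible, whence
$E(\psi)\le E((\psi-\eps\eta)_+)\le E(\psi-\eps\eta)$. Letting $\eps\to0$ shows
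that $A\psi\le f(\psi)$ on $\R^n$.

The solution $V$ with datum $\psi$ is thus non-decreasing in $t$, and it lies
below a time translate of $u$. The function $V(1)\ge\psi$ is positive and
uniformly continuous, and $V(2)-V(1)\ge e^{-L}S(1)(V(1)-\psi)$ has a positive
lower bound on $B_{R+1}$. So there is $d\in(0,1)$ such that
$V(2)\ge\psi(\cdot-y)$ on $\R^n$ whenever $|y|\le d$. By induction
$V(2k)\ge\psi(\cdot-y)$ for $|y|\le kd$, and hence $V(2k+1)\ge a:=V(0,1)>0$ on
$B_{kd}$. As $\rho\to\infty$, the solutions with data $a\one_{B_\rho}$
increase, locally uniformly at each positive time, to the solution of
$y'=f(y)$, $y(0)=a$. This solution eventually exceeds $b'$. As $V$ is monotone
in $t$ and $b'$ is arbitrary, \eqref{invade} follows.
\end{proof}

Passing from growth to blow-up is also the strategy of \cite{KST}. For related
local arguments see \cite{LRSV,CCHW}.

\begin{lemma}\label{large}
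If $f$ satisfies \hy{B*}, then no solution of \eqref{pde} grows up.
\end{lemma}

\begin{proof}
By scaling there is $c_*\in(0,1]$ such that $S(t)\one_{B_1}\ge c_*$ on $B_1$ for
$0\le t\le1$. For large $j$ let $m_j$ be the minimum of $f$ on
$I_j=[c_*2^j,(1+2/c_*)2^j]$, and put $\tau_j=2^{j+1}/(c_*m_j)$. By \hy{B*},
$\sum\tau_j<\infty$. If $\tau_j\le1$, the function
\[
v(t)=2^jS(t)\one_{B_1}+m_j\int_0^tS(s)\one_{B_1}\dee s,\qquad0\le t\le\tau_j,
\]
takes values in $I_j$ on $B_1$. Therefore $v_t+Av=m_j\one_{B_1}\le f(v)$, and
$v(\tau_j)\ge2^{j+1}$ on $B_1$. Consequently a solution that exceeds $2^j$ on
$B_1$, with $j$ large, becomes unbounded within the further time
$\sum_{i\ge j}\tau_i$.
\end{proof}

We now describe an iteration which tracks the mass of a subsolution. Call $U$
an \emph{$(M,R)$-flow} if
\[
U(x,t)=\int K(x-y,t-s)\dee\mu(y,s),\qquad t>R^\alpha,
\]
for a measure $\mu\ge0$ of mass $M$ on $\overline{B_R}\times[0,R^\alpha]$.
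There is $\kappa=\kappa(n,\alpha)>0$ such that every such flow satisfies
$U(2R^\alpha)\ge2\kappa MR^{-n}$ on $B_R$.

Suppose that $\lam=\kappa MR^{-n}$, and replace $U$ by
$\lam^{-1}U(Rx,R^\alpha t)$. We obtain a $(1/\kappa,1)$-flow, and $f$ becomes
\begin{equation}\label{h}
h(s)=\lam^{-1}R^\alpha f(\lam s)=(\kappa M)^{\alpha/n}\lam^{-p}f(\lam s).
\end{equation}
There are $C_1$ and $\Lambda>2$, depending only on $n$ and $\alpha$, such that
\begin{equation}\label{U}
U(2)\ge2\ \text{ on }B_1,\qquad |U_t|+|D^2U|\le C_1\ \text{ for }t\ge2,\qquad
U(\Lambda)\le\tfrac14 .
\end{equation}
Choose a compactly supported Lipschitz function $h_0$ with $0\le h_0\le h$, solve
\begin{equation}\label{step}
v_t+Av=g:=\one_{B_1}h_0(v)\quad(2<t<\Lambda),\qquad v(2)=U(2),
\end{equation}
and put $X=\iint g\dee x\dee t$. Continue $v$ by the linear equation for
$t>\Lambda$ and undo the scaling. The result is generated by a measure of mass
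$M'=M(1+\kappa X)$ on $\overline{B_R}\times[0,\Lambda R^\alpha]$. If
$\lam'\le\Lambda^{-n/\alpha}\lam$ and $R'$ is defined by
$\lam'=\kappa M'(R')^{-n}$, then $(R')^\alpha\ge\Lambda R^\alpha$. So we have an
$(M',R')$-flow and can repeat the step.

Now let $u$ be a global positive solution. After a shift in time,
$u(0)\ge m\one_{B_1}$ for some $m>0$. Start from $U=mS(t)\one_{B_1}$, and take
levels $\lam_k$ with $\lam_{k+1}\le\Lambda^{-n/\alpha}\lam_k$, the first being
so small that the first radius is at least $1$. We obtain radially
non-increasing $(M_k,R_k)$-flows which, by comparison, lie below $u$ for
$t\ge2R_k^\alpha$. With $h_k$ and $X_k$ denoting $h$ and $X$ at the $k$th step,
\begin{equation}\label{rec}
M_{k+1}=M_k(1+\kappa X_k),\qquad
\gamma_k:=\int_{1/2}^1h_k=(\kappa M_k)^{\alpha/n}\delta_k,\qquad
\delta_k:=\lam_k^{-p-1}\int_{\lam_k/2}^{\lam_k}f.
\end{equation}
Since $u(2R_k^\alpha)\ge\lam_k$ on $B_{R_k}$, \emph{Lemma~\ref{ignite} applies
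as soon as $\gamma_k\ge D_0$ for a single $k$.}

The next estimate takes the place of Jensen's inequality. It depends on $h_0$
only through its integral.

\begin{lemma}\label{gain}
If $h_0$ is supported in $[1/2,1]$ and $\gamma=\int h_0$, then
$X\ge c\gamma/(1+\gamma)$.
\end{lemma}

\begin{proof}
The function $w=v-U\ge0$ solves $w_t+Aw=g\in L^2$ with $w(2)=0$. Thus
$\int w(\Lambda)=X$ and
\[
\iint gw_t=\iint w_t^2+\tfrac12\|A^{1/2}w(\Lambda)\|_2^2\ge0 .
\]
With $G(s)=\int_0^sh_0$, this and \eqref{U} give
\[
\int_{B_1}\big[G(v(2))-G(v(\Lambda))\big]\dee x=-\iint gv_t\le-\iint gU_t\le C_1X.
\]
On $B_1$ we have $G(v(2))=\gamma$. Also $G(v(\Lambda))\le4\gamma w(\Lambda)$,
because $v(\Lambda)\ge1/2$ implies $w(\Lambda)\ge1/4$. Hence
$\gamma|B_1|\le(C_1+4\gamma)X$.
\end{proof}

\begin{theorem}\label{thm:grow}
Let $0<\alpha\le2$. If $f>0$ on $(0,b)$ and \hy D holds, then every global
positive solution of \eqref{pde} satisfies \eqref{invade}.
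\end{theorem}

\begin{proof}
Fix an integer $N$ with $2^N\ge\Lambda^{n/\alpha}$. Splitting the dyadic
intervals into $N$ classes, we find by \hy D arbitrarily large $j$ for which
the levels $\lam_k=2^{-j-Nk}<b$ satisfy $\sum\delta_k=\infty$. At step $k$ take
$h_0$ supported in $[1/2,1]$ with $\int h_0\ge\gamma_k/2$.

Suppose that $\gamma_k<D_0$ for all $k$. Then $X_k\ge c\gamma_k$ by
Lemma~\ref{gain}, and \eqref{rec} yields
\[
M_k^{-\alpha/n}-M_{k+1}^{-\alpha/n}\ge c\,\gamma_kM_k^{-\alpha/n}\ge c\,\delta_k .
\]
The left side is summable and the right side is not. So $\gamma_k\ge D_0$ for
some $k$, and Lemma~\ref{ignite} applies.
\end{proof}

Taking $b=\infty$ and using Lemma~\ref{large}, we obtain the following.

\begin{corollary}\label{cor:blow}
Let $0<\alpha\le2$. If $f>0$ on $(0,\infty)$ and \hy{B*} and \hy D hold, then
\eqref{pde} has the blow-up property.
\end{corollary}

\section{Two Counterexamples}

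We first show that \hy D need not be necessary when $\alpha<2$. A thin spike of
$f$ can hold the top of the solution at a fixed level, and the mass gained in
this way can be much larger than the area of the spike.

\begin{theorem}\label{thm:spike}
Let $0<\alpha<(n+2)/(n+1)$. There is a source $f$, positive on $(0,\infty)$ and
equal to $u^{p+1}$ for large $u$, such that \hy D fails but \eqref{pde} has the
blow-up property.
\end{theorem}

\begin{proof}
Fix $\beta$ with $\max\{1,\alpha\}<\beta<(n+2)/(n+1)$. Then
$a:=\beta/(\beta-1)>n+2$. In this proof constants may also depend on $\beta$.

\emph{Step 1}. We claim that there is $C_*$ such that, in \eqref{step} with $U$
radially non-increasing and for all sufficiently small $\rho$,
\begin{equation}\label{pin}
h_0\ge C_*\ \text{ on }[1-C_*\rho^a,1]\quad\Longrightarrow\quad X\ge c\rho^{n+2}.
\end{equation}
Since $U$ has mass $1/\kappa$, we have $U\le1/4$ outside a fixed ball. The
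integral formula for $A$ then shows that $-U_t(0,t)=AU(0,t)$ is non-negative,
and is at least some $c_1>0$ whenever $U(0,t)\ge1/2$. By \eqref{U} there is
$t_1\in(2,\Lambda-c)$ with $U(0,t_1)=1+4C_1\rho^2$, and Taylor's theorem gives
$U(x,t_1)\ge1-C_1(|x|-2\rho)_+^2$.

Put $\Psi(x)=\vartheta\big(C_1(|x|-2\rho)_+^2\big)$, where $\vartheta$ is smooth
and non-decreasing, $\vartheta(s)=s$ for $s\le2$, and $\vartheta$ is constant
for $s\ge3$. Then $1-\Psi\le U(t_1)$ and $|A\Psi|\le C$. Also $\Psi\ge2$
outside $B_L$, with $L\ge1$ independent of $\rho$.

Let $\omega=N\rho$ and $d=\omega^{1/(\beta-1)}$, with $N$ fixed below. For
small $\rho$ we have $\omega\le1$ and $d\le\rho$. Take $q\in C^{1,1}(\R)$ such
that $q=0$ on $(-\infty,0]$, $0\le q'\le1$, $|q''|\le1/d$, $q'=1$ on $[d,L]$,
and $q'=0$ on $[L+1,\infty)$. For $\rho/2\le r\le\rho$, the second differences
of $\Phi=\omega q(|x|-r)$ with increment $y$ are bounded by
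$C\omega\min\{|y|^2/d,|y|,1\}$. Hence $|A\Phi|\le C\omega d^{1-\beta}=C$, and
$|A\Phi|+|A\Psi|\le C_2$ with $C_2$ independent of $N$ and $\rho$.

Now let $r(t)=\rho-C_2(t-t_1)/\omega$ for
$t_1\le t\le t_2:=t_1+N\rho^2/(2C_2)$, so that $r(t_2)=\rho/2$. For small
$\rho$, $t_2<\Lambda$. The function $V=1-\Phi-\Psi$ satisfies
\[
V_t+AV\le C_2\big[1-q'(|x|-r(t))\big].
\]
Where the right side is non-zero, either $|x|<2\rho$ and
$1-\omega^a\le V\le1$, or $|x|>L$ and $V\le-1$. Take $C_*=\max\{C_2,N^a\}$ and
extend $h_0$ by zero to negative values. Then $V$ is a subsolution of
$v_t+Av=\one_{B_1}h_0(v)+C_2\max\{-v,0\}$, an equation which $v\ge0$ solves.
Since $V(t_1)\le U(t_1)\le v(t_1)$, we get $v(t_2)\ge1$ on $B_{\rho/2}$.

Fix $N$ by $c_1N/(2C_2)=4C_1+1$. Then $U(t_2)\le1-\rho^2$ everywhere, so
$X\ge\int(v-U)(t_2)\ge\rho^2|B_{\rho/2}|$. This proves \eqref{pin}.

\emph{Step 2}. Fix $\theta$ with $(n+2)/a<\theta<1$, and set
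\[
\lam_k=e^{-k^2},\qquad\rho_k=k^{-\theta/(n+2)},\qquad\ell_k=\rho_k^a\log k .
\]
Let $0\le\chi\le1$ be smooth, supported in $[-2,1]$ and equal to $1$ on
$[-1,0]$. For a large $k_0$ define
\begin{equation}\label{spikes}
f(u)=u^{p+1}+\sum_{k\ge k_0}\lam_k^p\,(\log k)\,
\chi\Big(\frac{u/\lam_k-1}{\ell_k}\Big).
\end{equation}
The summands have disjoint supports and slopes
$O(\lam_k^{p-1}\rho_k^{-a})=o(1)$, so \hy L holds. Since $a\theta/(n+2)>1$, we
have $\sum\ell_k\log k<\infty$, and \hy D fails.

\emph{Step 3}. Suppose that a global positive solution exists. Run the
iteration of Section~3 on the levels $\lam_k$, starting from a large $k$, with
$h_0=h_k$ on $[0,1]$. By \eqref{h}, $h_k\ge(\kappa M_k)^{\alpha/n}\log k$ on
$[1-\ell_k,1]$. As $M_k$ is non-decreasing, \eqref{pin} applies with
$\rho=\rho_k$ for all large $k$. Thus $M_{k+1}\ge M_k(1+ck^{-\theta})$, and
$M_k$ grows faster than any power of $k$. It follows that
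$\gamma_k\ge(\kappa M_k)^{\alpha/n}\ell_k\to\infty$. By Lemma~\ref{ignite} the
solution grows up, contradicting Lemma~\ref{large}.
\end{proof}

The second example shows that \hy{B*} cannot be replaced by \hy B in
Corollary~\ref{cor:blow}, however regular $f$ is near zero. In particular, the
summary of \cite[Theorem~4.1]{KST} given in \cite{LS} must be read with some
further hypothesis at infinity. For bounded domains, the failure of \hy B to
imply blow-up was found by Fila, Ninomiya and V\'azquez \cite{FNV}.

\begin{proposition}\label{valley}
For every $\alpha\in(0,2]$ there is a source $f$, positive on $(0,\infty)$,
equal to $u^p$ on $[0,1]$ and satisfying \hy B, for which the solution with
$\phi=\one_{B_1}$ is global.
\end{proposition}

\begin{proof}
For each integer $k\ge2$ choose $R$ such that
$\exp(k(k+1)^{p-1})S(t)\one_{B_1}\le1$ outside $B_R$ for $t\le k$. For every
large $L$ there are $\eps>0$ and a smooth function $y$, constant outside a
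compact set, with
\[
\eps\le y\le\tfrac12,\qquad Ay\le-2Ly\ \text{ in }B_R,\qquad
\log(1/\eps)=o(L)\ \text{ as }L\to\infty.
\]
Indeed, if $\alpha<2$, let $y=\eps+\zeta$, where $0\le\zeta\le1/4$ is a fixed
bump supported outside $\overline{B_R}$ and $\eps$ is a small multiple of
$1/L$. If $\alpha=2$, let $y=\eps\cosh(\sqrt{2L}\,x_1)$ near $\overline{B_R}$,
with $\eps=\frac12e^{-\sqrt{2L}(R+1)}$.

Put $f(u)=\min\{u^p,L(\eps+|u-k|)\}$ for $|u-k|\le1/2$, and $f(u)=u^p$ for
$u\le3/2$. Here $L=L_k$ is so large that the minimum is $u^p$ at the endpoints
and $(2/L)\log(1+1/(2\eps))\le2^{-k}$. Then \hy L and \hy B hold, and
$A(k-y)\ge f(k-y)$ in $B_R$.

As long as $t\le k$ and $u\le k+1$, the choice of $R$ gives $u\le1$ outside
$B_R$. So $u$ solves the equation with source
$f(u)-N\one_{\{|x|\ge R\}}(u-1)_+$ for any $N$. For large $N$, the function
$k-y\ge3/2$ is a supersolution of this equation, whence $u\le k$. By
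continuation, $u\le k$ on $[0,k]$ for every $k$.
\end{proof}

\section{Global Existence}

For monotone sources the supersolution argument of \cite[Theorem~5.1]{LS}
suffices, once we compare two integrals. A similar comparison at infinity
appears in \cite{LRSV}.

\begin{proposition}\label{prop:mono}
If \hy M holds and \hy D fails, then both \eqref{pde} and \eqref{ode} have
global positive solutions.
\end{proposition}

\begin{proof}
Let $\ell(u)=\sup_{0<s\le u}f(s)/s$. By \hy M,
$\ell(u)\le2\int_0^{2u}f(s)s^{-2}\dee s$, so Fubini's theorem gives
$\int_0^1\ell(u)u^{-p}\dee u\le C\int_0^2f(s)s^{-p-1}\dee s<\infty$. Hence, for
small $m_0>0$,
\[
\int_1^\infty\ell(2m_0K(0,s))\dee s
=Cm_0^{\alpha/n}\int_0^{2m_0K(0,1)}\ell(u)u^{-p}\dee u\le\log2 .
\]
Then $m(t)=m_0\exp\int_1^t\ell(2m_0K(0,s))\dee s\le2m_0$. For $t\ge1$, the
functions $m(t)K(x,t)$ and $m(t)K(0,t)$ are supersolutions of \eqref{pde} and
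\eqref{ode} respectively.
\end{proof}

We turn to arbitrary sources. Until the end of the proof of
Theorem~\ref{thm:global}, $\alpha=2$ and $p+1=2+2/n$.

\begin{theorem}\label{thm:global}
Let $\alpha=2$ and suppose that \hy D fails. There is $t_0>0$ such that, if
$0\le\phi\le K(\cdot,t_0)$, then the solution of \eqref{pde} is global and
$u(t)\le4K(\cdot,t+t_0)$.
\end{theorem}

Call $h\ge0$ \emph{admissible} if it is Lipschitz and compactly supported in
$[0,\infty)$ with $h(0)=0$, and put $I(h)=\int_0^\infty h(s)s^{-p-1}\dee s$. The
scaling $u\mapsto\tau^{n/2}u(\sqrt\tau x,\tau t)$ preserves $K$, masses, and the
value of $I$ for the source.

Where the gradient is not small, the source can be absorbed by a concave change
of the unknown, in the spirit of Zvonkin's transformation.

\begin{lemma}\label{change}
Let $\sigma>0$ and $0<\eta\le1$. If $h$ is admissible and $I(h)$ is small enough
in terms of $n,\sigma,\eta$, there is a concave function $\psi$, of class $C^2$
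on $(0,\infty)$, with $\psi(0)=0$, $1\le\psi'\le1+\eta$, and the following
property. If $Z>0$ and $Z_t-\Delta Z\ge0$, then
\[
(\partial_t-\Delta)\psi(Z)\ge Z_t-\Delta Z
+h(\psi(Z))\one_{\{|\nabla Z|^2\ge\sigma Z^{p+1}\}} .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the inverse of the function $\Theta$ defined by $\Theta(0)=0$ and
$\Theta'(\lam)=1-2^{p+1}\sigma^{-1}\int_\lam^\infty h(s)s^{-p-1}\dee s$. If
$I(h)$ is small, then $1\le\psi'\le1+\eta$, and
$-\psi''(s)\ge\Theta''(\psi(s))\ge h(\psi(s))/(\sigma s^{p+1})$. Now apply the
chain rule.
\end{proof}

This does not help near the maximum of the solution, so we study that region
separately. Define $q>1$ by $q^{1+n/2}=1.1$, let $t_k=q^k$, and put
$R(t)=r\sqrt{t_k}$ on $[t_k,t_{k+1})$. We call $\{|x|<R(t)\}$ the \emph{core},
and consider
\begin{equation}\label{core}
z_t-\Delta z=g:=\one_{\{|x|<R(t)\}}h(z)\quad(t>1),\qquad z(1)=K(\cdot,1).
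\end{equation}
The solution is global and radially non-increasing, and $z\ge K$. Its
derivatives $z_t$ and $D^2z$ are locally integrable to every finite power.

\begin{proposition}\label{prop:core}
There are $r\in(0,1/2)$ and $I_1>0$, depending only on $n$, such that $z\le2K$
whenever $h$ is admissible and $I(h)\le I_1$.
\end{proposition}

\begin{proof}
Let $X(t)=\int_1^t\!\int g=\int(z-K)(t)\dee x$. We shall choose small constants
$r$ and $\eps$, then $X_0$, and finally $I_1$. Constants $C$ depend only on
$n$, and constants $C_\eps$ only on $n$ and $\eps$.

\emph{Step 1: a bound on the mass gives a pointwise bound.} We claim that, if
$X_0$ and $I_1$ are small and $X(T)\le X_0$, then
\begin{equation}\label{top}
z(x,t)\le(1+r^2)K(0,t)\qquad(1\le t\le T).
\end{equation}
Let $y=x/\sqrt t$ and, for small $\eta>0$, put
\[
Z=\frac{1+\eta^2}{1-4\eta^2}\,K(0,t)\,\big(1-3\eta y_1-|y|^2\big),\qquad|y|\le\eta .
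\]
Direct calculation gives $Z\ge(1+\eta^2)K(0,t)$, $Z_t-\Delta Z\ge0$, and
$|\nabla Z|^2\ge\sigma Z^{p+1}$ with $\sigma=\sigma(n,\eta)>0$. By
Lemma~\ref{change}, $\psi(Z)$ is a supersolution for the source $h$ in this
region, with $Z\le\psi(Z)\le(1+\eta)Z$. On $|y|=\eta$, radial monotonicity gives
\[
z\le K(0,t)+X_0/|B_{\eta\sqrt t}|\le(1+\eta^2)K(0,t)
\]
if $X_0$ is small. Also $z\le Z$ at $t=1$. Hence $z\le\psi(Z)$ for
$|y|\le\eta$, which gives \eqref{top} when $\eta$ is small in terms of $r$.

By \eqref{top}, $z\le2K$ in the core. Thus $g=0$ where $z>2K$, and the maximum
principle gives $z\le2K$ everywhere up to time $T$. It therefore suffices to
derive a contradiction from the assumption that $X(T)=X_0$ for some $T$.

\emph{Step 2: an energy estimate.} Put $z=K$ and $g=0$ for $t<1$. Let $X_k$ be
the integral of $g$ over the times $t\in[t_k,t_{k+1})$ with $t\le T$. Fix
$k\ge0$ with $t_k<T$, and rescale so that $t_k=1$, keeping the same letters.
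This time interval becomes $J=[1,\tau)$ with $\tau\le q$, and the core during
$J$ is $B_r$. Write $Y=X_{k-2}+X_{k-1}+X_k$.

In the core, for $q^{-1}\le t\le\tau$, the values of $z$ lie in an interval
$(\lam_-,\lam_+)$ with $0<\lam_-<\lam_+$ depending only on $n$. Let
$\delta=\delta_k$ be the integral of the rescaled $h$ over this interval. Before
rescaling these intervals have bounded overlap, so
\begin{equation}\label{sum}
\sum_k\delta_k\le CI(h).
\end{equation}
In particular we may assume that $\delta\le1$.

Let $w(t)=\int_{q^{-2}}^tS(t-s)g(s)\dee s$ and $U=z-w$. Then $U-K$ is generated
by sources acting before time $q^{-2}$, so $|U_t-K_t|\le CX_0$ for $t\ge q^{-1}$.
Put $c_0=-K_t(0,1)>0$. In the core, $-K_t=c_0t^{-1-n/2}(1+O(r^2))$. By the
choice of $q$, for small $r$ and $X_0$,
\begin{equation}\label{speed}
0.9\,c_0\le-U_t\le1.2\,c_0\qquad\text{in the core, for }q^{-1}\le t\le\tau .
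\end{equation}
By \eqref{top}, $w\le z-K\le Cr^2$ in the core. Multiplying $w_t-\Delta w=g$ by
$w$ gives
\begin{equation}\label{grad}
\int_{q^{-2}}^\tau\|\nabla w\|_2^2\dee t\le\iint gw\le Cr^2Y .
\end{equation}
Next multiply by $\theta(t)w_t$, where $\theta$ rises linearly from $0$ at
$t=q^{-1}$ to $1$ at $t=1$, and equals $1$ on $J$. This gives
\[
W:=\int_J\|w_t\|_2^2\dee t\le\iint\theta gz_t-\iint\theta gU_t
+\tfrac12\int\theta'\|\nabla w\|_2^2\dee t .
\]
On each of $[q^{-1},1)$ and $J$ the core is a fixed ball, in which
$gz_t=\partial_t\int_{\lam_-}^zh$. Integrating by parts in time, we see that the
first term is at most $C\delta$. Using \eqref{speed} and \eqref{grad} we obtain
\begin{equation}\label{W}
W\le1.2\,c_0(X_{k-1}+X_k)+Cr^2Y+C\delta .
\end{equation}

\emph{Step 3: flattening the spikes.} We use F.~Riesz's rising sun
construction. For the rest of the analysis on $J$, replace $h$ by
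$h\one_{(\lam_-,\lam_+)}$, and define
\[
H(\lam)=\max_{\mu\le\lam}\int_\mu^\lam(h-\eps)\ \ge0 .
\]
The bounded open set $\Sigma=\{H>0\}$ is a disjoint union of intervals
$\Sigma_j$, of lengths $\ell_j$. On $\Sigma_j$ we have $H'=h-\eps$, and $H$
vanishes at both ends, so $\int_{\Sigma_j}h=\eps\ell_j$. Off $\Sigma$ we have
$h\le\eps$, and $H'=0$ almost everywhere. Put $\tilde h=\eps$ on $\Sigma$ and
$\tilde h=h$ elsewhere. Then
\begin{equation}\label{sun}
H'=h-\tilde h\ \text{ a.e.},\quad0\le\tilde h\le\eps,\quad
\int\tilde h=\delta,\quad\sum_j\eps\ell_j\le\delta,\quad
H\le\eps\ell_j\ \text{ on }\Sigma_j .
\end{equation}

Fix $t\in J$, and write $\varrho=|x|$ and $\xi=-z_\varrho\ge0$. For $\nu>0$ let
$P=(\xi^2+2H(z)+\nu)^{1/2}$, a modification of the first integral of the
one-dimensional stationary equation. In $B_r$ we have
$\xi_\varrho+(n-1)\xi/\varrho=h(z)-z_t$, and so
$P_\varrho=(\xi/P)\big(\tilde h(z)-z_t-(n-1)\xi/\varrho\big)$. Therefore
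\[
\big(\varrho^{n-1}(\xi-P)\big)_\varrho
=\varrho^{n-1}\Big[h(z)-\frac\xi P\tilde h(z)-\Big(1-\frac\xi P\Big)z_t\Big]
-(n-1)\varrho^{n-2}\,\frac{2H(z)+\nu}P .
\]
Integrate over $(0,r)$, using $0\le\xi\le P$, $P\ge(2H+\nu)^{1/2}$ and
$\xi(0)=0$. Letting $\nu\to0$ and integrating over $J$, we find that
\begin{equation}\label{key}
X_k\le\int_J\!\int_{B_r}\tilde h(z)+\int_J\!\int_{B_r}(z_t)_++C\,\mathcal E ,
\end{equation}
where
\[
\mathcal E=\int_J\sqrt{H(z(0,t))}\dee t\quad(n=1),\qquad
\mathcal E=\int_J\!\int_{B_r}\frac{\sqrt{H(z)}}{|x|}\dee x\dee t\quad(n\ge2).
\]

\emph{Step 4: the terms in \eqref{key}.} Put $c_1=0.9\,c_0$. By \eqref{speed},
$c_1\le w_t-z_t$ on $B_r\times J$. Hence
\[
\tfrac12c_1\tilde h(z)\le-\tilde h(z)z_t+\eps w_t^2/(2c_1).
\]
For each $x$, the time integral of $-\tilde h(z)z_t$ is at most $\delta$. With
\eqref{W} this gives
\begin{equation}\label{t1}
\int_J\!\int_{B_r}\tilde h(z)\le C\delta+C\eps W\le C\delta+C\eps Y .
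\end{equation}
Next, $(z_t)_+\le(w_t-c_1)_+\le w_t^2/(4c_1)$. As $1.2/3.6=1/3$, \eqref{W} gives
\begin{equation}\label{t2}
\int_J\!\int_{B_r}(z_t)_+\le\tfrac13(X_{k-1}+X_k)+Cr^2Y+C\delta .
\end{equation}
We claim finally that
\begin{equation}\label{t3}
\mathcal E\le C\eps Y+C_\eps\delta .
\end{equation}

Suppose that $n\ge2$. By \eqref{sun}, $\sqrt{H(z)}\le\sqrt\delta\,\one_\Sigma(z)$.
Where $|x|\ge\sqrt\delta/\eps$, the integrand of $\mathcal E$ is thus at most
$\tilde h(z)$, and \eqref{t1} applies. The remaining region contributes at most
$C_\eps\delta^{n/2}\le C_\eps\delta$.

Suppose that $n=1$. Let $T_j=\{t\in J:z(0,t)\in\Sigma_j\}$ and $\tau_j=|T_j|$, so
that $\mathcal E\le\sum_j\sqrt{\eps\ell_j}\,\tau_j$. The indices with
$\tau_j<8\ell_j/c_1$ contribute at most $C\sqrt\delta\sum\ell_j\le C_\eps\delta$.
For any other index, the pairs $(s,t)\in T_j\times T_j$ with $|t-s|\ge\tau_j/4$
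have measure at least $\tau_j^2/2$. For these pairs \eqref{speed} gives
\[
|w(0,t)-w(0,s)|\ge c_1|t-s|-\ell_j\ge\tfrac12c_1|t-s| .
\]
The sets $T_j$ are disjoint. We sum over these indices and use the
scale-invariant trace inequality from $H^1$ to $H^{1/2}$ on the square
$(0,|J|)\times J$, followed by \eqref{grad} and \eqref{W}:
\[
\sum\tau_j^2\le C\iint_{J\times J}\frac{|w(0,t)-w(0,s)|^2}{|t-s|^2}\dee s\dee t
\le C\int_J\big(\|w_t\|_2^2+\|w_x\|_2^2\big)\dee t\le C(Y+\delta).
\]
By the Cauchy--Schwarz inequality these indices contribute at most
$C\sqrt{\delta(Y+\delta)}\le\eps Y+C_\eps\delta$. This proves \eqref{t3}.

\emph{Step 5: summation.} By \eqref{key}--\eqref{t3},
\[
X_k\le\tfrac13(X_{k-1}+X_k)+C(r^2+\eps)(X_{k-2}+X_{k-1}+X_k)+C_\eps\delta_k .
\]
Summing over $k$ and using \eqref{sum}, we get
$X(T)\le\big(\frac23+3C(r^2+\eps)\big)X(T)+C_\eps I(h)$. Fix $r$ and $\eps$ so
that the bracket is at most $5/6$, and then $X_0$ as required in Steps 1 and~2.
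For small $I_1$ we obtain $X(T)\le6C_\eps I_1<X_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Cut $f$ off above a small level $\lam_0$, leaving it unchanged on $[0,\lam_0]$,
so that it is admissible and $I(f)$ is as small as we please. Choose $t_0$ with
$4K(0,t_0)\le\lam_0$. It is enough to prove the bound for the modified source,
and by scaling we may take $t_0=1$.

Let $\psi$ be given by Lemma~\ref{change} for $f$, with $\eta=1$ and with
$\sigma=\sigma(n)$ specified below. Then $h=f\circ\psi$ is admissible and
$I(h)\le2^{p+1}I(f)$. By Proposition~\ref{prop:core}, the solution of
\eqref{core} satisfies $z\le2K$.

Let $|x|\ge R(t)$ and $e=x/|x|$. If $g(y,s)\ne0$ and $s<t$, then $|y|\le|x|$,
so $-e\cdot\nabla K(x-y,t-s)\ge0$. The variation of constants formula gives
\[
|\nabla z|\ge|\nabla K|=\frac{|x|}{2t}K\ge c\,t^{-1/2}K\ge c\,K^{1+1/n}.
\]
Since $z\le2K$, we have $|\nabla z|^2\ge\sigma z^{p+1}$ outside the core, with
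$\sigma>0$ depending only on $n$. Inside the core, $z_t-\Delta z=f(\psi(z))$.
By Lemma~\ref{change}, $\psi(z)$ is therefore a supersolution of \eqref{pde} on
all of $\R^n$. As $K\le\psi(z)\le4K$, comparison completes the proof.
\end{proof}

Combining these results gives the dichotomy.

\begin{theorem}[Blow-up dichotomy]\label{main}
Let $f$ satisfy \hy L.
\begin{enumerate}
\item[\textup{(I)}] If $0<\alpha\le2$ and $f$ is non-decreasing, the following
are equivalent:
\begin{enumerate}
\item[\textup{(a)}] \eqref{pde} has the blow-up property;
\item[\textup{(b)}] \eqref{ode} has the blow-up property;
\item[\textup{(c)}] \hy B and \hy D hold.
\end{enumerate}
\item[\textup{(II)}] If $\alpha=2$ and $f>0$ on $(0,\infty)$, then every
positive solution of \eqref{pde} blows up or grows up if and only if \hy D
holds. If $f$ also satisfies \hy{B*}, then \eqref{pde} has the blow-up property
if and only if \hy D holds.
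\end{enumerate}
\end{theorem}

\begin{proof}
(I) Under \hy M, condition (c) implies \hy{B*} and the positivity of $f$. So
(c) implies (a) by Corollary~\ref{cor:blow}, and (b) by Theorem~\ref{thm:ode}.
If \hy B fails, the solution of $y'=f(y)$, $y(0)=1$, is global. It solves
\eqref{pde} and is a supersolution of \eqref{ode}, so (a) and (b) fail. If \hy D
fails, they fail by Proposition~\ref{prop:mono}.

(II) This follows from Theorem~\ref{thm:grow}, Corollary~\ref{cor:blow} and
Theorem~\ref{thm:global}.
\end{proof}

Theorem~\ref{thm:grow} with $b=1$, together with Theorem~\ref{thm:global}, also
characterises the hair-trigger effect of Aronson and Weinberger \cite{AW}.

\begin{corollary}
Let $\alpha=2$, and let $f$ be Lipschitz on $[0,1]$ and positive on $(0,1)$,
with $f(0)=f(1)=0$. All positive solutions with $\phi\le1$ converge to $1$
locally uniformly if and only if $\int_0^1f(u)u^{-2-2/n}\dee u=\infty$.
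\end{corollary}

\begin{example}
Define $f$ by \eqref{spikes} with $\alpha=2$ and $\ell_k=k^{-2}$. Then $f(u)/u^p$
is unbounded near zero, and $\int_{0^+}\ell(u)u^{-p}\dee u=\infty$ for the
majorant $\ell$ used in Proposition~\ref{prop:mono}. Nevertheless \hy D fails,
so small global solutions exist.
\end{example}

\section{Concluding remarks}

Part (I) of Theorem~\ref{main} answers the question raised in
\cite[Section~6]{LS}: neither convexity nor \hy S is needed. Part (II) shows
that, for classical diffusion, no structural assumption near zero is needed at
all.

Two questions about non-monotone sources are not settled here. The first is
whether \hy D is necessary for the blow-up property when
$(n+2)/(n+1)\le\alpha<2$. In \eqref{pin}, a spike of area comparable to $\rho^a$
produces mass at least $c\rho^{n+2}$, and the construction needs
$n+2<a$, with $a<\alpha/(\alpha-1)$ when $\alpha>1$. This suggests that the
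range in Theorem~\ref{thm:spike} is optimal, but we have no proof: both
Lemma~\ref{change} and inequality \eqref{key} use the locality of the Laplacian.

The second question is which condition at infinity separates blow-up from
grow-up for a general source. By Lemma~\ref{large} and
Proposition~\ref{valley}, condition \hy{B*} excludes grow-up and \hy B does not.

\end{document}
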